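# Learning the Second Best with Many Agents: Matching Markets, Double Auctions, and Public Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples are needed to learn a truthful, individually rational mechanism that runs no expected deficit and comes within $\epsilon$ of the second-best gains from trade. The answer was known for one buyer and one seller with regular distributions (Shi, Liu, and Wan, 2026). We determine it up to logarithmic factors for $n$ independent agents with arbitrary distributions on $[0,1]$. (1) In matching markets with any downward-closed constraint that allows at most $k$ trades, the worst-case sample complexity is $\tilde\Theta(nk/\epsilon^2)$. (2) In double auctions it is $\tilde\Theta(n/\epsilon^2)$, however many trades take place. The first upper bound extends to trades with more than two parties, which gives polynomial bounds for supply chains and public goods. The learned mechanisms are truthful in dominant strategies, and with high probability they meet the budget constraint exactly under the true distribution.

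## 1 Introduction

> *Only by repeated weakening of common knowledge assumptions will the theory approximate reality.* — Wilson [21]

A market maker who faces privately informed buyers and sellers cannot in general realize every profitable trade without a subsidy [19]. The attainable benchmark is the *second best*, $\mathrm{SB}$. It is the largest expected gains from trade of a mechanism that is Bayesian incentive compatible, interim individually rational, and budget balanced in expectation. The optimal mechanism is tuned to the agents' distributions, which in practice must be estimated from data.

Estimation errors are more serious here than in revenue maximization. There, an error costs some revenue. Here, it may make the mechanism infeasible, because the budget constraint itself refers to the unknown distribution.

### 1.1 Learning Gains from Trade in Small Markets

Babaioff, Frey, and Nisan [1] learned the best dominant-strategy, strongly budget-balanced mechanism for one seller and two independent buyers. They also raised the question of learning the more general mechanisms that define the second best (see [20, §1]).

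Shi, Liu, and Wan [20] answered this question for bilateral trade. For regular distributions on $[0,1]$, they proved that $\tilde\Theta(1/\epsilon^2)$ samples give additive error $\epsilon$, and that $\tilde\Theta(1/(\epsilon^2\,\mathrm{SB}))$ samples give a $1-\epsilon$ fraction. Their learner solves a linear program with one variable for each pair of sampled types. With $n$ agents such a program would have exponential size.

For larger markets we know of no published sample complexity bound against the second best. In a double auction, trade reduction [17] loses at most one trade and needs no samples, but this loss does not shrink as data accumulate.

### 1.2 Our Contributions: the Second Best in Markets of Any Size

> *How does the number of samples needed to learn the second best grow with the size of the market?*

**Techniques from Previous Works.** Second-best mechanisms maximize a weighted sum of gains and profit using ironed virtual values [19, 12]. Liu, Qin, and Wang [15] give this description for matching markets with known priors. For revenue maximization, Guo, Huang, and Zhang [14] and Guo, Huang, Tang, and Zhang [13] optimize over a product of estimated marginals and add up the errors coordinate by coordinate. We use this method, with errors measured on the Hellinger (square-root) scale as in [13]. Chen, Huang, Majdi, and Yan [7] extended the resulting bounds to downward-closed auctions. From [20] we take the ideas of requiring an empirical budget margin and of estimating gains and utilities separately.

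**Our Results.** Our first result covers general markets.

**Informal Theorem.** *If every trade has at most $d$ parties, then $\tilde O(d^3n\,\mathrm{SB}/\epsilon^2)$ samples suffice for additive error $\epsilon$. For matching markets, where $d=2$, this is tight up to logarithmic factors.*

The proof has two main steps. First, empirical virtual values account almost correctly for the information rents of *every* truthful mechanism. The error scales with $\sqrt\alpha$, where $\alpha\in[0,1]$ is the weight placed on profit. Second, $\alpha$ never needs to be too close to $1$, so a small budget margin can be bought cheaply.

In a large double auction, a weight of order $1/\mathrm{SB}$ is enough, unless trade reduction is already nearly optimal. The factor $\sqrt\alpha$ then cancels the volume of trade.

**Informal Theorem.** *For double auctions, $\tilde\Theta(n/\epsilon^2)$ samples are necessary and sufficient.*

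Thus $n/2$ buyers and $n/2$ sellers are learned to a fixed error in *total* gains from $\tilde O(n)$ samples if everyone can trade with everyone. On a general compatibility graph, $\Omega(n^2)$ samples may be required.

| Setting | Upper bound | Lower bound | Previous results |
|---|---|---|---|
| Bilateral trade | $\tilde O(1/\epsilon^2)$ | see [20] | $\tilde\Theta(1/\epsilon^2)$, regular [20] |
| Matching market, $k$ trades | $\tilde O(nk/\epsilon^2)$ | $\Omega(nk/\epsilon^2)$ | – |
| Double auction | $\tilde O(n/\epsilon^2)$ | $\Omega(n/\epsilon^2)$ | error $1$ without samples [17] |
| Trades of $d$ parties | $\tilde O(d^3n\,\mathrm{SB}/\epsilon^2)$ | as above for $d=2$ | – |

*Table 1: Samples needed for additive error $\epsilon$. One sample contains one type per agent. We do not claim that the dependence on $d$ is tight.*

## 2 Preliminaries

### 2.1 Model

There are $n\ge2$ agents. Agent $i$ has a type $t_i\in[0,1]$, drawn independently from an unknown distribution $D_i$. A *trade* $e$ is a nonempty set of at most $d\le n$ agents with a known cost $\kappa_e\ge0$. An *outcome* is a collection of disjoint trades. The *market* is a nonempty family $\mathcal F$ of outcomes that is closed under deleting trades. For $S\in\mathcal F$ and $y\in\mathbb R^n$, let
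$$w(S,y)=\sum_{e\in S}\Big(\sum_{i\in e}y_i-\kappa_e\Big).$$

A mechanism $M$ maps reports to a possibly random outcome $S$ and payments $p_i$. Let $x_i$ indicate that $i$ is *served*, meaning that she belongs to a trade in $S$. Her utility is $t_ix_i-p_i$. The expected gains from trade, total utility, and profit are
$$G(M)=\mathbb E\,w(S,t),\qquad U(M)=\mathbb E\sum_i(t_ix_i-p_i),\qquad \Pi(M)=G(M)-U(M).$$

We call $M$ *truthful* if it is Bayesian incentive compatible and interim individually rational. It is *feasible* if also $\Pi(M)\ge0$. The second best and the first best are
$$\mathrm{SB}=\sup_{M\text{ feasible}}G(M),\qquad \mathrm{FB}=\mathbb E\max_{S\in\mathcal F}w(S,t).$$
For $\alpha\in[0,1]$, the *Lagrangian* is
$$L_\alpha(M)=G(M)-\alpha U(M)=(1-\alpha)G(M)+\alpha\Pi(M).$$

A *ray* is a set of the form $[\tau,1]$ or $(\tau,1]$, or the empty set. For a ray $I$, let $\rho_I(t)$ be the length of $I\cap[0,t]$. This is the utility of type $t$ when the reports in $I$ are served at the price $\inf I$. We write $D_i[f]$ for the expectation of $f$ under $D_i$.

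**Lemma 1.** *Let $M$ be truthful and let $X_i(t_i)$ be the interim probability that $i$ is served. There are rays $I_{i,y}$, for $y\in[0,1]$, such that*
$$X_i=\int_0^1\mathbf 1_{I_{i,y}}\,dy,\qquad U(M)\ge\sum_i\int_0^1D_i[\rho_{I_{i,y}}]\,dy .$$

*Proof.* By [18], $X_i$ is nondecreasing and the interim utility of type $t$ is at least $\int_0^tX_i$. Take $I_{i,y}=\{X_i>y\}$. ∎

### 2.2 Examples

**Matching Markets.** A buyer with value $v$ has type $v$, and a seller with cost $c$ has type $1-c$. A trade is a compatible buyer–seller pair, with $\kappa_e=1$. Its gain is $v-c$, and the seller receives $x_i-p_i$. The family $\mathcal F$ is any downward-closed family of matchings.

**Double Auctions.** These are the matching markets in which all pairs are compatible and all matchings are allowed.

**Supply Chains and Public Goods.** In a supply chain, a trade consists of one buyer and up to $d-1$ suppliers, each encoded like a seller. A public project [16] is a single trade that contains all agents and whose cost is the cost of the project.

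### 2.3 Concentration on the Square-Root Scale

The learner receives two independent batches of $N\ge2$ samples. Let $E_i$ be the empirical distribution of $t_i$ in the first batch. For a confidence parameter $\delta\in(0,1)$ and a large absolute constant $C_0$, put
$$\gamma=\frac{C_0\ln(nN/\delta)}{N},\qquad \xi=\sqrt{6dn\gamma},\qquad K=d(1+\ln N).$$
Note that $\xi^2\ge n/N$. All constants hidden by $O(\cdot)$ are absolute.

Our learners compute at most $2N+3$ sample averages of quantities in $[0,n]$. Each quantity is determined independently of the batch over which it is averaged.

**Lemma 2.** *With probability at least $1-\delta$, both of the following hold.*

1. *For all $i$ and all intervals $J$, $\ |\sqrt{D_i(J)}-\sqrt{E_i(J)}|\le\sqrt\gamma$.*
2. *Each of these averages $\hat\mu$ and its expectation $\mu$ satisfy $|\sqrt{\hat\mu}-\sqrt\mu|\le\xi$.*

*Proof.* Intervals cut at most $(2N+1)^2$ subsets out of $2N$ points. The relative Vapnik–Chervonenkis inequalities [4, Theorem 5.1] therefore give, with probability at least $1-2\delta'$ and for all $J$,
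$$|D_i(J)-E_i(J)|\le2\sqrt{\max\{D_i(J),E_i(J)\}\cdot\ln\big(4(2N+1)^2/\delta'\big)/N}.$$
Dividing by $\sqrt{D_i(J)}+\sqrt{E_i(J)}$ gives the first form of bound.

For an average, the Bernstein and Chernoff bounds give $\mu-\sqrt{2a\mu}\le\hat\mu\le\mu+\sqrt{2a\mu}+a$ with probability at least $1-2\delta'$, where $a=n\ln(1/\delta')/N$. Hence $|\sqrt{\hat\mu}-\sqrt\mu|\le\sqrt{2a}$. A union bound finishes the proof. ∎

Throughout Sections 3 and 4 we condition on this event. We often use Minkowski's inequality in the following form, for nonnegative functions on a measure space:
$$\sqrt a\le\sqrt b+c\ \text{ pointwise}\quad\Longrightarrow\quad\Big(\int a\Big)^{1/2}\le\Big(\int b\Big)^{1/2}+\Big(\int c^2\Big)^{1/2}.\tag{1}$$

A function $f:[0,1]\to[0,\infty)$ has *layer count at most $V$* if each set $\{f>y\}$ is a union of $m(y)$ disjoint intervals and $\int_0^\infty m(y)\,dy\le V$. For example, a nondecreasing function with values in $[0,V]$ has layer count at most $V$.

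**Lemma 3.** *If $f$ has layer count at most $V$, then $|\sqrt{D_i[f]}-\sqrt{E_i[f]}|\le\sqrt{\gamma V}$.*

*Proof.* Applying (1) to the intervals that make up $\{f>y\}$ gives $|\sqrt{D_i(f>y)}-\sqrt{E_i(f>y)}|\le\sqrt{\gamma m(y)}$. Apply (1) again over $y$. ∎

## 3 Markets with Downward-Closed Constraints

### 3.1 General Sample Complexity Bounds

**Theorem 1.** *For every market, there is a learner that takes $2N$ samples and outputs a lottery $\hat M$ over at most two deterministic mechanisms, each dominant-strategy truthful and ex-post individually rational. For all $D_1,\dots,D_n$, with probability at least $1-\delta$, we have $\Pi(\hat M)\ge0$ and*
$$G(\hat M)\ge\mathrm{SB}-O\Big(d^{3/2}\log N\,\sqrt{\frac{n\,\mathrm{SB}\,\log(nN/\delta)}{N}}\Big).$$

The matching lower bound is proved in Appendix A. It applies even to learners whose output is only Bayesian incentive compatible.

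**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $n\ge3$, $1\le k\le n/2$, and $0<s\le k$. There is a matching market with $n$ agents and at most $k$ trades such that, for every learner taking $N$ samples, some distribution with $\mathrm{SB}\le s$ satisfies the following. With probability greater than $1/3$, the output is infeasible or*
$$G(\hat M)\le\mathrm{SB}-c\min\big\{s,\sqrt{ns/N}\big\}.$$
*The same holds with $s=1$ in every double auction that has $n\ge3$ agents and at least one agent on each side.*

### 3.2 Applications

**Matching Markets.** If at most $k$ trades are possible, then $\mathrm{SB}\le k$. For $\epsilon<ck$, the worst-case sample complexity is therefore $\tilde\Theta(nk/\epsilon^2)$.

**Multiplicative Approximation.** A $1-\epsilon$ fraction of the second best is learned from $\tilde O(d^3n/(\epsilon^2\,\mathrm{SB}))$ samples. The learner does not need to know $\mathrm{SB}$.

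**Supply Chains and Public Goods.** For chains of bounded length, $\tilde O(n\,\mathrm{SB}/\epsilon^2)$ samples suffice. For a public project, $\tilde O(n^4\,\mathrm{SB}/\epsilon^2)$ samples suffice.

### 3.3 The Learner

**Scores.** Fix $\alpha\in[0,1]$ and an agent $i$. Let $z_1<\dots<z_m$ be the support of $E_i$, with masses $f_1,\dots,f_m$. Define
$$q_j=\sum_{l\ge j}f_l,\qquad P_j=\sum_{l\ge j}f_l\big(z_l-\alpha(z_l-z_j)\big),\qquad q_{m+1}=P_{m+1}=0.$$
Let $\bar P$ be the least concave majorant of the points $(q_j,P_j)$, and let $s_j$ be its slope on $[q_{j+1},q_j]$.

The *score* of type $t$ is $\sigma_i(t)=\max\{s_j,-d\}$, where $z_j$ is the largest sample point not exceeding $t$. If $t<z_1$, the score is $-d$. The *rent charge* is $r_i(t)=t-\sigma_i(t)$. A ray is *active* if it equals $\{\sigma_i\ge\theta\}$ for some $\theta>-d$.

**Lemma 4.** *The following hold.*

1. *The score $\sigma_i$ is nondecreasing, and $-d\le\sigma_i(t)\le t$.*
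2. *Every ray $I$ satisfies $E_i[r_i\mathbf 1_I]\le\alpha E_i[\rho_I]$, with equality if $I$ is active.*
3. *For every ray $I$, the function $r_i\mathbf 1_I$ has layer count at most $d+1$.*

The proofs of Lemmas 4–6 appear in Section 3.5.

**Candidate Mechanisms.** The mechanism $M_\alpha$ selects an outcome that maximizes $w(S,\sigma(t))$, breaking ties by a fixed order on $\mathcal F$. Each served agent pays the smallest report at which she would be served. Let
$$W_\alpha=\mathbb E\max_{S\in\mathcal F}w(S,\sigma(t)),$$
where the expectation is under the true distribution.

Since trades can be deleted, every selected trade has a nonnegative score $\sum_{i\in e}\sigma_i(t_i)-\kappa_e$. Since scores are at most $1$, an agent with score $-d$ is never served. Raising $\sigma_i$ adds the same amount to all outcomes that serve $i$ and nothing to the others. Hence, for fixed $t_{-i}$, the reports at which $i$ is served form an active ray $I$, and her utility is $\rho_I(t_i)$.

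It follows that $M_\alpha$ is dominant-strategy truthful and ex-post individually rational. Its realized total utility lies in $[0,n]$. So do its realized gains, because $\sigma_i(t)\le t$.

**Selection.** The procedure takes a cap $\bar\alpha<1$ and a feasible fallback mechanism. Both may depend on the first batch.

1. Let $\alpha_j=j\bar\alpha/N$ for $0\le j\le N$. Run each $M_{\alpha_j}$ on the second batch, and record its average gains $\hat G$ and average total utility $\hat U$. Extend these estimates linearly to lotteries.
2. Call a mechanism *certified* if $\sqrt{\hat G}-\sqrt{\hat U}\ge2\xi$. If no $M_{\alpha_j}$ is certified, output the fallback.
3. Otherwise let $j$ be the first certified index. If $j=0$, output $M_0$. If $j\ge1$, output a lottery over $M_{\alpha_{j-1}}$ and $M_{\alpha_j}$ with $\sqrt{\hat G}-\sqrt{\hat U}=2\xi$. One exists by continuity.

The procedure solves $\mathrm{poly}(n,N)$ maximum-weight problems over $\mathcal F$. If $\mathcal F$ consists of all matchings of a graph and ties are broken lexicographically, each is a maximum-weight matching problem.

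By (1), the second part of Lemma 2 also holds for lotteries. Hence every certified mechanism has $G\ge U$ and is feasible. In the other direction,
$$\sqrt{\hat G}-\sqrt{\hat U}\le2\xi\quad\Longrightarrow\quad\sqrt G\le\sqrt U+4\xi\quad\Longrightarrow\quad\Pi\le8\xi\sqrt G.\tag{2}$$

### 3.4 Proof of Theorem 1

The first lemma says that $M_\alpha$ nearly maximizes the true Lagrangian, with an error that shrinks with $\alpha$.

**Lemma 5.** *For every $\alpha\in[0,1]$ and every truthful $M$,*
$$L_\alpha(M)\le W_\alpha+2\xi\sqrt{\alpha U(M)}+\xi^2,\tag{3}$$
$$W_\alpha\le L_\alpha(M_\alpha)+2\xi\sqrt{\alpha U(M_\alpha)}.\tag{4}$$

A feasible $M$ has $U(M)\le G(M)\le\mathrm{SB}$ and $L_\alpha(M)\ge(1-\alpha)G(M)$. So (3) implies
$$W_\alpha\ge(1-\alpha)\mathrm{SB}-2\xi\sqrt{\alpha\,\mathrm{SB}}-\xi^2.\tag{5}$$

The second lemma bounds the rents paid by $M_\alpha$. It will force a profit when $\alpha$ is near $1$.

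**Lemma 6.** *For every $\alpha\in[0,1]$, $\ U(M_\alpha)\le2K(W_\alpha+\xi^2)$.*

We first treat the case in which the fallback is not used.

**Lemma 7.** *If some $M_{\alpha_j}$ is certified, then the output $\hat M$ is feasible and*
$$(1-\bar\alpha)\big(\mathrm{SB}-G(\hat M)\big)\le12\xi\sqrt{\bar\alpha\,\mathrm{SB}}+2\xi^2 .$$

*Proof.* The output is certified, so it is feasible and $U(\hat M)\le G(\hat M)\le\mathrm{SB}$. Let $j$ be the first certified index. If $j=0$, then (4) and (5) give $G(M_0)\ge W_0\ge\mathrm{SB}-\xi^2$.

Now let $j\ge1$ and $\alpha=\alpha_j$. For $\beta\in\{\alpha_{j-1},\alpha_j\}$ we have $0\le(\alpha-\beta)U(M_\beta)\le n/N\le\xi^2$. By (4) and (5),
$$L_\alpha(M_\beta)\ge L_\beta(M_\beta)-\xi^2\ge(1-\alpha)\mathrm{SB}-2\xi\sqrt{\alpha\,\mathrm{SB}}-2\xi\sqrt{\alpha U(M_\beta)}-2\xi^2 .$$
Average over the lottery. Concavity of the square root and $U(\hat M)\le\mathrm{SB}$ give
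$$L_\alpha(\hat M)\ge(1-\alpha)\mathrm{SB}-4\xi\sqrt{\alpha\,\mathrm{SB}}-2\xi^2 .$$
On the other hand, (2) gives $L_\alpha(\hat M)\le(1-\alpha)G(\hat M)+8\alpha\xi\sqrt{\mathrm{SB}}$. Combine the two bounds and use $\alpha\le\sqrt\alpha$ and $\alpha\le\bar\alpha$. ∎

*Proof of Theorem 1.* Take $\bar\alpha=1-1/(8K)$, and let the fallback be the mechanism that never trades. The output is feasible and has $G(\hat M)\ge0$. We must show that $\mathrm{SB}-G(\hat M)=O(K\xi\sqrt{\mathrm{SB}})$.

We claim that if $M_{\bar\alpha}$ is not certified, then $\mathrm{SB}=O(K^2\xi^2)$. Write $U$ and $\Pi$ for its utility and profit, and let $Z=W_{\bar\alpha}+\xi^2$. Then
$$\begin{aligned}
Z&\le\Pi+\frac{U}{8K}+2\xi\sqrt U+\xi^2&&\text{(by (4))}\\
&\le\frac{U}{8K}+10\xi\sqrt U+17\xi^2&&\text{(since }\sqrt G\le\sqrt U+4\xi\text{ by (2))}\\
&\le\frac Z4+10\xi\sqrt{2KZ}+17\xi^2&&\text{(Lemma 6).}
\end{aligned}$$
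Hence $Z=O(K\xi^2)$. By (5), $\mathrm{SB}/(8K)\le Z+2\xi\sqrt{\mathrm{SB}}$, and the claim follows.

So there is an absolute constant $C\ge1$ such that $M_{\bar\alpha}$ is certified whenever $\sqrt{\mathrm{SB}}>CK\xi$. In that case Lemma 7 bounds the loss by $8K(12\xi\sqrt{\mathrm{SB}}+2\xi^2)=O(K\xi\sqrt{\mathrm{SB}})$. Otherwise the loss is at most $\mathrm{SB}\le CK\xi\sqrt{\mathrm{SB}}$. ∎

### 3.5 Empirical Rent Charges: Proofs of Lemmas 4–6

*Proof of Lemma 4.* Call an index $j$ a *corner* if $j=1$ or $s_{j-1}<s_j$. We have $\bar P(0)=0$, and $\bar P(q_j)=P_j$ at every corner.

*Part 1.* The slopes $s_j$ are nondecreasing in $j$ by concavity. For each $l$,
$$P_l-P_{l+1}=f_lz_l-\alpha(z_{l+1}-z_l)q_{l+1}\le f_lz_l,$$
where the subtracted term is absent for $l=m$. Let $a$ be the last corner with $a\le j$. Then
$$s_j(q_a-q_{j+1})=\bar P(q_a)-\bar P(q_{j+1})\le P_a-P_{j+1}\le z_j(q_a-q_{j+1}).$$
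So $s_j\le z_j$, which gives $\sigma_i(t)\le t$.

*Part 2.* If $I$ contains no sample point, both sides are zero. Otherwise let $z_j$ be its first sample point. Then
$$E_i[\sigma_i\mathbf 1_I]\ge\sum_{l\ge j}f_ls_l=\bar P(q_j)\ge P_j\ge E_i[t\mathbf 1_I]-\alpha E_i[\rho_I].$$
If $I$ is active, then $I=[z_j,1]$, the index $j$ is a corner, and no slope $s_l$ with $l\ge j$ is clipped. All three inequalities are then equalities.

*Part 3.* Assume $I$ is nonempty and let $\tau=\inf I$. The function $r_i$ is right-continuous, has slope $1$ between consecutive sample points, and jumps only downward. So each component of $\{t\in I:r_i(t)>y\}$ has as its left endpoint either $\tau$ or a point at which $r_i=y$.

The first kind occurs only when $y\le r_i(\tau)\le\tau+d$. Each linear piece of $r_i$ in $I$ contributes at most one endpoint of the second kind, and does so for a set of $y$ whose measure is at most the length of the piece. The layer count is therefore at most $(\tau+d)+(1-\tau)$. ∎

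*Proof of Lemma 5.* Let $R(M)=\mathbb E\sum_ir_i(t_i)x_i$. Then $G(M)-R(M)=\mathbb E\,w(S,\sigma(t))\le W_\alpha$, with equality for $M_\alpha$.

For any ray $I$, Lemmas 3 and 4 give
$$\begin{aligned}
\sqrt{D_i[r_i\mathbf 1_I]}&\le\sqrt{E_i[r_i\mathbf 1_I]}+\sqrt{(d+1)\gamma}\\
&\le\sqrt{\alpha E_i[\rho_I]}+\sqrt{(d+1)\gamma}\\
&\le\sqrt{\alpha D_i[\rho_I]}+\sqrt{6d\gamma}.
\end{aligned}$$
The last step uses that $\rho_I$ has layer count at most $1$ and that $(1+\sqrt{d+1})^2\le6d$. Apply (1) over the pairs $(i,y)$ of Lemma 1. This yields $\sqrt{R(M)}\le\sqrt{\alpha U(M)}+\xi$, and squaring proves (3).

For an active ray the middle step is an equality, so the same argument in reverse gives
$$\sqrt{\alpha D_i[\rho_I]}\le\sqrt{D_i[r_i\mathbf 1_I]}+\sqrt{6d\gamma}.$$
In $M_\alpha$, agent $i$ faces an active ray determined by $t_{-i}$, which is independent of $t_i$. Applying (1) over the pairs $(i,t_{-i})$ gives $\sqrt{\alpha U(M_\alpha)}\le\sqrt{R(M_\alpha)}+\xi$. Together with $R(M_\alpha)\ge0$, this implies
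$$R(M_\alpha)\ge\alpha U(M_\alpha)-2\xi\sqrt{\alpha U(M_\alpha)},$$
which proves (4). ∎

*Proof of Lemma 6.* Define the marginal contribution of agent $i$ by
$$g_i(t)=\max_Sw(S,\sigma(t))-\max_{S\text{ not serving }i}w(S,\sigma(t))\ge0 .$$
It is zero for an unserved agent. For a served agent, it is at most the score of her trade, since that trade can be deleted. Therefore
$$\mathbb E\sum_ig_i(t)\le dW_\alpha.\tag{6}$$

Fix $i$ and $t_{-i}$, and suppose that $i$ is served on the nonempty ray $I=[\tau,1]$. As a function of $t_i$, we have $g_i=(\sigma_i-\theta)^+$. Here $\theta$ is the best score of an outcome not serving $i$, minus the best score of an outcome serving $i$ with her own score left out. Deleting her trade shows that $\theta\ge1-d$, so $g_i$ has layer count at most $d$. Since she is served at $\tau$, we also have $\theta\le\sigma_i(\tau)\le\tau$.

Let $b=E_i[g_i]$. For $p\in[\tau,1]$ and $J=[p,1]$, Part 2 of Lemma 4 gives
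$$E_i[\sigma_i\mathbf 1_J]\ge E_i\big[(t-\alpha(t-p))\mathbf 1_J\big]\ge p\,E_i(J).$$
Thus $(p-\tau)E_i(J)\le E_i[(\sigma_i-\theta)\mathbf 1_J]\le b$. Because $E_i(J)$ is either $0$ or at least $1/N$, it vanishes when $p-\tau>Nb$. With $\Lambda=1+\ln N$,
$$E_i[\rho_I]=\int_\tau^1E_i([p,1])\,dp\le\int_0^{Nb}\min\{1,b/u\}\,du=\Lambda b .$$

Applying Lemma 3 to both sides gives
$$\sqrt{D_i[\rho_I]}\le\sqrt\gamma+\sqrt\Lambda\Big(\sqrt{D_i[g_i]}+\sqrt{d\gamma}\Big)\le\sqrt{\Lambda D_i[g_i]}+\sqrt{6d\Lambda\gamma}.$$
This also holds when $I$ is empty. Apply (1) over the pairs $(i,t_{-i})$ and use (6). We obtain $\sqrt{U(M_\alpha)}\le\sqrt{KW_\alpha}+\sqrt\Lambda\,\xi$, and the lemma follows by squaring. ∎

## 4 Double Auctions

### 4.1 Sample Complexity Bounds for Double Auctions

**Theorem 3.** *For double auctions, there is a learner that takes $2N$ samples and outputs a mechanism $\hat M$ with the incentive properties of Theorem 1. For all $D_1,\dots,D_n$, with probability at least $1-\delta$, we have $\Pi(\hat M)\ge0$ and*
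$$G(\hat M)\ge\mathrm{SB}-O\Big(\log^{3/2}N\,\sqrt{\frac{n\log(nN/\delta)}{N}}\Big).$$

Together with Theorem 2, this shows that the sample complexity is $\tilde\Theta(n/\epsilon^2)$ for $\epsilon<c$, however the agents are divided between the two sides.

The fallback is now the *trade reduction* mechanism $\mathrm{TR}$ [17]. Sort the values as $v_1\ge v_2\ge\cdots$ and the costs as $c_1\le c_2\le\cdots$. Let $Q$ be the number of indices $j$ with $v_j\ge c_j$. The first $Q-1$ buyers and sellers trade, buyers pay $v_Q$, and sellers receive $c_Q$. This mechanism is dominant-strategy truthful and ex-post individually rational.

Let $g=v_Q-c_Q\in[0,1]$, with $g=0$ and no trade if $Q=0$. Then
$$G(\mathrm{TR})=\mathrm{FB}-\mathbb E g,\qquad\Pi(\mathrm{TR})=\mathbb E[(Q-1)g]\ge0 .$$
So a large expected loss comes with a much larger profit, as the next lemma makes precise.

**Lemma 8.** *If $\mathrm{FB}\ge2$, then $\Pi(\mathrm{TR})\ge(\mathrm{FB}/2-1)\big(\mathbb Eg-2e^{-\mathrm{FB}/8}\big)$.*

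### 4.2 Proof of Theorem 3

We show that the loss is $O(K^{3/2}\xi)$. If $\xi\ge1$, output $\mathrm{TR}$, whose loss is at most $1$.

Assume $\xi<1$. Let $\hat F$ be the average of the first-best gains over the first batch. By Lemma 2, $|\sqrt{\hat F}-\sqrt{\mathrm{FB}}|<1$. If $\hat F\le400\ln N$, run the learner of Theorem 1. Here $\mathrm{SB}\le\mathrm{FB}=O(K)$, so its loss is $O(K^{3/2}\xi)$.

Otherwise, run the procedure of Section 3.3 with $\bar\alpha=10/\hat F$ and fallback $\mathrm{TR}$. In this case $0.8\hat F\le\mathrm{FB}\le1.2\hat F$, and hence
$$\bar\alpha\le\tfrac12,\qquad 8\le\bar\alpha\,\mathrm{FB}\le12,\qquad3\le\bar\alpha(\mathrm{FB}/2-1)\le6,\qquad2e^{-\mathrm{FB}/8}\le\tfrac1N\le\xi^2 .$$
If some candidate is certified, Lemma 7 bounds the loss by $O(\xi)$.

It remains to treat the case in which the output is $\mathrm{TR}$, so that $M_{\bar\alpha}$ is not certified. We have $\bar\alpha U(\mathrm{TR})\le\bar\alpha\,\mathrm{FB}\le12$. Since $W_{\bar\alpha}\le\mathrm{FB}$, Lemma 6 gives $\bar\alpha U(M_{\bar\alpha})=O(K)$. Therefore
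$$\begin{aligned}
(1-\bar\alpha)\mathrm{FB}+2\,\mathbb Eg-6\xi^2&\le L_{\bar\alpha}(\mathrm{TR})&&\text{(Lemma 8)}\\
&\le L_{\bar\alpha}(M_{\bar\alpha})+O(\xi\sqrt K)&&\text{(Lemma 5)}\\
&\le(1-\bar\alpha)\mathrm{FB}+8\bar\alpha\xi\sqrt{\mathrm{FB}}+O(\xi\sqrt K)&&\text{(by (2)).}
\end{aligned}$$
Since $\bar\alpha\sqrt{\mathrm{FB}}=O(1)$, we conclude that $\mathrm{SB}-G(\mathrm{TR})\le\mathbb Eg=O(\xi\sqrt K)$. ∎

*Proof of Lemma 8.* Let $A(p)$ count the buyers with value at least $p$, and let $B(p)$ count the sellers with cost at most $p$. The realized first-best gains equal $\int_0^1\min\{A(p),B(p)\}\,dp$. So there is a $p$ for which both $\mathbb EA(p)$ and $\mathbb EB(p)$ are at least $\mathrm{FB}$.

Both counts are sums of independent indicators, and $Q\ge\min\{A(p),B(p)\}$. The Chernoff bound gives $\Pr[Q<\mathrm{FB}/2]\le2e^{-\mathrm{FB}/8}$. Finally, $(Q-1)g\ge(\mathrm{FB}/2-1)\,g\,\mathbf 1[Q\ge\mathrm{FB}/2]$, and $g\le1$. ∎

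## 5 Ex-Post Budget Balance: a Brief Discussion

With a known prior, a nonnegative expected profit can be converted into exact budget balance at every profile [9, 3, 5]. The same conversion works with one extra sample $t'$, provided that it is hidden from the agents and treated as part of the mechanism's private randomness.

Let $M$ be feasible. Let $\kappa(t)$ be the total cost of its outcome at $t$, and put $b_i(t)=p_i(t)-\kappa(t)/n$. Keep the outcome rule and charge
$$p_i'(t)=\frac{\kappa(t)}n+b_i(t_i,t'_{-i})-\frac1{n-1}\sum_{j\ne i}\big(b_j(t_j,t'_{-j})-b_j(t')\big)-\frac1n\sum_jb_j(t').$$
These payments always sum to $\kappa(t)$. The interim payment for every report of every agent falls by the constant $\Pi(M)/n\ge0$.

Theorems 1 and 3 therefore also hold for mechanisms that are Bayesian incentive compatible, interim individually rational, and exactly budget balanced at every profile. The conversion gives up dominant strategies and ex-post individual rationality.

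## 6 Future Directions and Other Related Works

**Trades with Many Parties.** Our bounds are tight when $d=2$. We have not determined the right power of $d$, and in particular the exact sample complexity of public projects remains open.

**Between Double Auctions and General Graphs.** Theorems 1 and 3 differ by a factor of up to $n$. It would be interesting to find the parameter of the compatibility graph that governs the sample complexity between these extremes.

**Unbounded Types.** Shi, Liu, and Wan [20] also treat bilateral trade with unbounded distributions of monotone hazard rate. Our results do not cover that case.

**Other Benchmarks.** With known priors, the second best is at least half of the first best in matching markets [2, 15]. Constant-factor approximations from few samples are studied in [10, 11], and fixed prices are learned from one-bit feedback in [6]. The sample complexity of revenue maximization was studied by Cole and Roughgarden [8], with tight bounds in [14, 7].

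## A Lower Bound: Proof of Theorem 2

We use Assouad's method, as is standard for auctions [14]. The additional step is to make the budget constraint bind at the same multiplier in every instance.

**Instances.** Let $k'=\min\{k,\lfloor n/3\rfloor\}$ and $m=\lfloor n/k'\rfloor-1$. Then $k'\ge2k/5$, $m\ge2$, and $k'm\ge n/2$. The market consists of $k'$ disjoint components, each with one seller and $m$ buyers. Any remaining agents are isolated. Put
$$\alpha=\frac1{20},\qquad p=\frac{s}{25k'm},\qquad\Delta=\min\Big\{\frac1{10},\frac1{\sqrt{300Np}}\Big\}.$$
Note that $mp\le1/10$.

Each seller is *cheap* (cost $0$) or *expensive* (cost $20/21$) with equal probability. Each buyer $j$ has a sign $\omega_j\in\{\pm1\}$. Her value is $1$ with probability $p(1-\omega_j\Delta)$, is $1/2$ with probability $p/20$, and is $0$ otherwise.

In each component, $\lceil m/2\rceil$ buyers have sign $+1$. The other $\lfloor m/2\rfloor$ buyers are *free*, and their signs specify the instance. The second best is at most the sum of the buyers' expected values, which is less than $s$.

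**Virtual Values.** For an agent with support $z_1<z_2<\cdots$ and a weight $\beta\in[0,1]$, let
$$\psi^\beta(z_l)=z_l-\beta\,(z_{l+1}-z_l)\frac{\Pr[t>z_l]}{\Pr[t=z_l]},$$
with $\psi^\beta(z)=z$ at the top type. In a truthful mechanism, interim utilities satisfy $u(z_1)\ge0$ and $u(z_{l+1})\ge u(z_l)+(z_{l+1}-z_l)X(z_l)$. Summing these gives
$$L_\beta(M)\le\mathbb E\,w(S,\psi^\beta(t)).\tag{7}$$
Equality holds for a monotone rule that rounds reports down to the supports and charges threshold payments.

Direct substitution gives the virtual gains of a trade.

| Buyer's value | Seller | $\beta=\alpha$ | $\beta=1$ |
|---|---|---|---|
| $1$ | cheap | $1$ | $1$ |
| $1$ | expensive | $0$ | $-19/21$ |
| $1/2$ | cheap | $\omega_j\Delta/2$ | $-(19-20\omega_j\Delta)/2$ |

All other trades have negative virtual gains at $\beta=\alpha$. Let $\Phi=\mathbb E\max_Sw(S,\psi^\alpha(t))$.

**Lemma 9.** *Every feasible $M$ satisfies $\mathrm{SB}-G(M)\ge\Phi-\mathbb E\,w(S,\psi^\alpha(t))$.*

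*Proof.* In each component, use the following rule with a parameter $y\in[0,1]$.

- If some buyer has value $1$, take the first such buyer. She trades surely with a cheap seller, and with probability $y$ with an expensive seller.
- Otherwise, a cheap seller trades with the first buyer who has value $1/2$ and sign $+1$, if there is one.

This rule is monotone, and it maximizes the virtual gains at $\beta=\alpha$ at every profile.

Let $\pi_1$ be the probability that some buyer has value $1$. Let $\pi_2$ be the probability that none does, but some buyer of sign $+1$ has value $1/2$. From $mp\le1/10$ and $\Delta\le1/10$ we get
$$0.85\,mp\le\pi_1\le1.1\,mp,\qquad mp/46\le\pi_2\le mp/20 .$$
The lower bound on $\pi_2$ counts the profiles with exactly one nonzero value, and uses that the other buyers all have value $0$ with probability at least $0.885$.

By the equality case of (7) with $\beta=1$, twice the profit of the component is
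$$\pi_1(1-19y/21)-\pi_2(19-20\Delta)/2 .$$
At $y=0$ this is at least $(0.85-9.5/20)\,mp>0$. At $y=1$ it is at most $(2.2/21-8.5/46)\,mp<0$. So some $y$ makes the profit zero.

Choosing such a $y$ in each component gives a feasible $M^\circ$ with $(1-\alpha)G(M^\circ)=L_\alpha(M^\circ)=\Phi$. Every feasible $M$ has $(1-\alpha)G(M)\le L_\alpha(M)$. Subtracting and applying (7) proves the lemma. ∎

**Mistakes.** For a free buyer $j$, let $\mathcal A_j$ be the event that her value is $1/2$, the other buyers in her component have value $0$, and her seller is cheap. Then $\Pr[\mathcal A_j]\ge p/46$, and these events are disjoint within a component.

Let $a_j$ be the probability, given $\mathcal A_j$, that $j$ trades with this seller. Define her *mistake* $e_j$ to be $1-a_j$ if $\omega_j=+1$, and $a_j$ if $\omega_j=-1$. On $\mathcal A_j$, a wrong decision loses at least $\Delta/2$ in virtual gains. By Lemma 9, every feasible $M$ satisfies
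$$\mathrm{SB}-G(M)\ge\frac{p\Delta}{92}\sum_{j\text{ free}}e_j.\tag{8}$$

Flipping $\omega_j$ changes only the marginal of buyer $j$. Its two probability mass functions $f$ and $f'$ satisfy
$$\sum_z\Big(\sqrt{f(z)}-\sqrt{f'(z)}\Big)^2\le2p\Delta^2+4p^2\Delta^2\le3p\Delta^2 .$$
The squared Hellinger distance is subadditive over independent coordinates. Hence the two distributions of the $N$ samples have total variation distance at most $\sqrt{3Np\Delta^2}\le1/10$.

The law of the type profile given $\mathcal A_j$ does not depend on $\omega_j$. So when the other signs are fixed, $a_j$ is the same $[0,1]$-valued function of the learner's output in both instances. For uniformly random free signs, it follows that $\mathbb E\,e_j\ge(1-1/10)/2=0.45$.

The average of the $e_j$ lies in $[0,1]$, so it is at least $0.1$ with probability at least $0.35/0.9>1/3$. Some fixed choice of signs attains this probability. On that event, the output is infeasible or, by (8), it loses at least
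$$\frac{p\Delta}{920}\,k'\lfloor m/2\rfloor=\Omega(s\Delta)=\Omega\big(\min\{s,\sqrt{ns/N}\}\big).$$

**Double Auctions.** The model of Section 2 is symmetric in the two sides, so we may assume that there are $m\ge n/2$ buyers, and hence $m\ge2$. Use a single component with $k'=s=1$, and give all remaining sellers cost $1$. Their trades have nonpositive virtual gains at $\beta=\alpha$. Thus $\Phi$, Lemma 9, and (8) are unchanged, and the same argument applies. ∎
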